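# He's extension theorem for the Ricci flow by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. He proved that a Ricci flow on a closed manifold extends past a finite time $T$ if $x\mapsto\int_0^T|\mathrm{Ric}|(x,t)\,dt$ is continuous. We give a short direct proof. We evolve an embedding of the manifold by the linear heat equation, and bound the curvature by two applications of the scalar maximum principle.

## 1. Introduction

Throughout, $g(t)$, $0\le t<T<\infty$, is a smooth solution of $\partial_tg=-2\,\mathrm{Ric}$ on a closed $n$-manifold $M$. Hamilton [Ha, Theorem 14.1] proved that the flow extends past $T$ if $|\mathrm{Rm}|$ is bounded. Šešum [Se] showed that a bound on $|\mathrm{Ric}|$ suffices, and Wang [W] that $\int_0^T\sup_M|\mathrm{Ric}|\,dt<\infty$ suffices. The following theorem contains both results.

**Theorem 1** (He [He, Theorem 1.2]). *If $F(x)=\int_0^T|\mathrm{Ric}|(x,t)\,dt$ defines a continuous function $M\to\mathbb R$, then the flow extends past $T$.*

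### Known proofs

I know of three routes to Theorem 1. I have not seen the last two written out for this theorem, but they should be regarded as known.

1. He takes a blow-up limit, using Perelman's noncollapsing theorem and Hamilton's compactness theorem. The limit is shown to be flat by Aubin's almost sharp Sobolev inequality and Ledoux's rigidity theorem.

2. One can shorten this along the lines of [Se]. Uniform equivalence of the metrics replaces Perelman's theorem, and the equality case of Bishop–Gromov comparison replaces the theorems of Aubin and Ledoux. Forming the limit still takes the Cheeger–Gromov–Taylor injectivity radius estimate and Cheeger–Gromov–Hamilton compactness.

3. The hypothesis makes $g(t)$ converge in $C^0$. One can then restart the flow just before $T$, using uniqueness and Simon's theorem [Si]: the Ricci–DeTurck flow exists for a uniform time from all metrics sufficiently $C^0$-close to a fixed one. Here the difficulty lies in Simon's theorem, which rests on existence theory and a priori estimates for a quasilinear system.

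Kotschwar, Munteanu and Wang [KMW] proved Šešum's theorem without blow-up, by integral estimates. Their curvature estimate assumes a uniform bound on $|\mathrm{Ric}|$, which Theorem 1 does not provide.

### What is new

The contribution of this note is the proof. It uses no blow-up limit, no volume or injectivity radius bound, no Sobolev inequality, no rigidity theorem and no Ricci–DeTurck flow. The only auxiliary equation is the linear scalar heat equation, and all estimates are pointwise.

The key observation concerns a solution $u:M\to\mathbb R^N$ of the heat equation. As long as $u$ is uniformly an immersion, the Ricci identity bounds $|\mathrm{Rm}|$ by $|\nabla^3u|$. The good term $-|\nabla^3u|^2$ in the evolution of $|\nabla^2u|^2$ then absorbs the bad term $|\mathrm{Rm}|^2$ in the evolution of $|\mathrm{Rm}|$. A single barrier keeps $u$ an immersion and controls the remaining term.

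Several ingredients are borrowed. Using a small $C^0$ deviation to control derivatives is Bernstein's method, which Shi [Sh] and Simon [Si] applied to the Ricci–DeTurck flow. Deruelle, Schulze and Simon [DSS] use solutions of the heat equation as local coordinates on a Ricci flow, under an assumed curvature bound. Identity (5) below is Koszul's formula for gradient fields.

## 2. Preliminaries

Write $\Box=\partial_t-\Delta_{g(t)}$. Norms of tensors and matrices are Hilbert–Schmidt norms, taken with respect to $g(t)$ and the Euclidean metric $\delta$.

Besides Hamilton's criterion quoted above, we use two facts from linear parabolic theory on $M\times[s,T)$.

* The equation $\Box u=0$ has a smooth solution for any smooth data at time $s$.
* (Maximum principle.) If $\Box z\le Vz$ with $V$ continuous, and $z\le0$ at time $s$, then $z\le 0$. This is applied on compact time intervals, so $V$ need not stay bounded as $t\to T$.

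For a map $u=(u^1,\dots,u^N):M\to\mathbb R^N$ with $N\ge n$, put
$$G^{ab}=\langle\nabla u^a,\nabla u^b\rangle,\qquad v=|\nabla^2u|^2=\sum_a|\nabla^2u^a|^2 .$$
The Gram matrix $G$ equals $du\,(du)^*$. Its $n$ largest eigenvalues are therefore the eigenvalues of $(du)^*du$, that is, of $u^*\delta$ relative to $g$.

If $\Box u=0$, the following standard formulas hold with a constant $C=C(n)>0$ (see [CLN]):
$$\Box G^{ab}=-2\langle\nabla^2u^a,\nabla^2u^b\rangle,\quad\text{and hence}\quad|\Box G|\le2v,\tag{1}$$
$$\Box v\le-2|\nabla^3u|^2+C|\mathrm{Rm}|\,v,\tag{2}$$
$$\Box|\mathrm{Rm}|^2\le-2|\nabla \mathrm{Rm}|^2+C|\mathrm{Rm}|^3.\tag{3}$$
Formula (1) is Bochner's formula, whose Ricci term cancels against $\partial_tg^{-1}$. Formula (3) follows from Hamilton's equation $\Box\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}$. For (2), put $S_{ijk}=\nabla_iR_{jk}+\nabla_jR_{ik}-\nabla_kR_{ij}$. Varying the Christoffel symbols and commuting derivatives give, respectively,
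$$\partial_t\nabla_i\nabla_ju=\nabla_i\nabla_j\partial_tu+S_{ijk}\nabla^ku,$$
$$\Delta\nabla_i\nabla_ju=\nabla_i\nabla_j\Delta u+S_{ijk}\nabla^ku+(\mathrm{Rm}*\nabla^2u)_{ij}.$$
Thus $\Box\nabla^2u=\mathrm{Rm}*\nabla^2u$, which gives (2).

**Lemma 2.** *At any point where $g\le u^*\delta\le Lg$,*
$$|\mathrm{Rm}|\le2|\nabla^3u|\qquad\text{and}\qquad v\le3L|\nabla G|^2.\tag{4}$$

*Proof.* The hypothesis says that $|X|^2\le\sum_a\langle X,\nabla u^a\rangle^2\le L|X|^2$ for every vector $X$. So inserting $\nabla u^a$ into one slot of a tensor, and summing the squared norms over $a$, multiplies the squared norm by a factor in $[1,L]$.

The first inequality now follows from the Ricci identity, which up to the sign convention reads
$$R_{ijkl}\nabla^lu^a=\nabla_i\nabla_j\nabla_ku^a-\nabla_j\nabla_i\nabla_ku^a .$$
For the second, the product rule gives
$$2\,\nabla^2u^c(\nabla u^a,\nabla u^b)=\langle\nabla G^{ca},\nabla u^b\rangle+\langle\nabla G^{cb},\nabla u^a\rangle-\langle\nabla G^{ab},\nabla u^c\rangle.\tag{5}$$
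Squaring and summing over $a,b,c$ yields $4v\le9L|\nabla G|^2$. ∎

## 3. Proof of Theorem 1

**Step 1: the embedding.** The continuous functions $\int_0^t|\mathrm{Ric}|(\cdot,\tau)\,d\tau$ increase to $F$ as $t\to T$. By Dini's theorem the convergence is uniform. Since $|\partial_t\log g(X,X)|\le2|\mathrm{Ric}|$ for $X\neq0$, the metrics $g(t)$ are uniformly equivalent and converge uniformly to a continuous Riemannian metric.

Take any smooth embedding $\iota:M\to\mathbb R^N$. After dilating it, there is a constant $L\geq 3$ with
$$2g(t)\le\iota^*\delta\le(L-1)g(t)\qquad\text{for all }t<T.$$
Set
$$\varepsilon=\min\Big\{\frac1{24L},\frac4{C^2}\Big\}.$$
The Gram matrices $G_t$ of $\iota$ with respect to $g(t)$ converge uniformly. Fix $t_0$ such that $|G_t-G_{t_0}|\le\varepsilon/2$ on $M$ for all $t\in[t_0,T)$.

Let $\pi$ be the projection onto $M$ of a tubular neighbourhood of $\iota(M)$. Let $\chi:\mathbb R^N\to[0,1]$ be a smooth cutoff, compactly supported in that neighbourhood and equal to $1$ on $\iota(M)$. Extend $G_{t_0}$ to a smooth symmetric matrix function on $\mathbb R^N$ by
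$$P=\chi\,(G_{t_0}\circ\pi)+2(1-\chi)I .$$
Then $P\circ\iota=G_{t_0}$, the derivatives of $P$ are bounded, and the $n$ largest eigenvalues of $P$ lie in $[2,L-1]$ everywhere.

For a time $s\in[t_0,T)$ to be chosen, solve
$$\Box u=0\ \text{ on }M\times[s,T),\qquad u(\cdot,s)=\iota .$$
Let $G$ and $v$ be as in Section 2, and put $E=G-P\circ u$. Note that $|E|\le\varepsilon/2$ at time $s$.

**Step 2: a positive supersolution.** Consider a point of space-time where $|E|\le\varepsilon$. There the ordered eigenvalues of $G$ and of $P\circ u$ differ by at most $\varepsilon\le1$. Hence $g\le u^*\delta\le Lg$, and (4) holds. In particular, $|\nabla G|^2\ge8\varepsilon v$.

By the chain rule,
$$\Box(P\circ u)=-\sum_{a,b}G^{ab}\,\partial_a\partial_bP,\qquad|\nabla(P\circ u)|^2=\sum_{a,b}G^{ab}\langle\partial_aP,\partial_bP\rangle .$$
Since $|G|\le nL$ at our point, we have $2|\Box(P\circ u)|+2|\nabla(P\circ u)|^2\le B$ there. The constant $B$ depends only on $n$, $L$ and $P$, and so is *independent of $s$*. Using (1) and $|\nabla G|^2\le2|\nabla E|^2+2|\nabla(P\circ u)|^2$, we obtain
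$$\Box|E|^2=2\langle E,\Box E\rangle-2|\nabla E|^2\le4\varepsilon v-|\nabla G|^2+B\le-4\varepsilon v+B.\tag{6}$$

Now fix $s$ so close to $T$ that $B(T-s)\le\varepsilon^2/4$, and define
$$\psi=\varepsilon^2-|E|^2-B(T-t).$$
At time $s$ we have $\psi\ge\varepsilon^2/2$. Wherever $\psi\ge0$ we have $|E|\le\varepsilon$, so (6) gives $\Box\psi\ge4\varepsilon v\ge0$. By the maximum principle, $\min_M\psi$ is nondecreasing for as long as it is nonnegative. It therefore never drops below $\varepsilon^2/2$.

Consequently (4) holds on all of $M\times[s,T)$. Since $4\varepsilon\ge C^2\varepsilon^2$, we also have
$$\varepsilon^2/2\le\psi\le\varepsilon^2,\qquad\Box\psi\ge C^2v\,\psi.\tag{7}$$

**Step 3: a subsolution that dominates the curvature.** Let $\rho=(1+|\mathrm{Rm}|^2)^{1/2}$. Since $|\nabla\rho|\le|\nabla\mathrm{Rm}|$, formula (3) gives
$$\Box\rho=\frac{\Box|\mathrm{Rm}|^2+2|\nabla\rho|^2}{2\rho}\le\frac C2|\mathrm{Rm}|^2 .$$
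By (2) and (4),
$$\Box v\le-\frac12|\mathrm{Rm}|^2+C\rho\,v .$$
For $w=\rho+Cv$ the quadratic curvature terms cancel, and
$$\Box w\le C^2v\,w.\tag{8}$$

Put $A=2\varepsilon^{-2}\max_Mw(\cdot,s)$ and $z=w-A\psi$. By (7) and (8), $z\le0$ at time $s$ and $\Box z\le C^2v\,z$. The maximum principle gives $z\le0$, so
$$|\mathrm{Rm}|\le w\le A\varepsilon^2=2\max_Mw(\cdot,s)\qquad\text{on }M\times[s,T).$$
Thus the curvature is bounded on $M\times[0,T)$, and the flow extends past $T$ by Hamilton's criterion. ∎

**Remark.** The hypothesis on $F$ was used only in the first paragraph of Step 1. The same argument shows that the flow extends whenever $g(t)$ converges uniformly to a continuous Riemannian metric. That statement also follows from [Si].

## Appendix. He's second criterion

He's paper contains a second, independent result, which plays no role above. For completeness we include a short proof. It is a modest streamlining of the dyadic argument of Cao and Tran [CT, §3], which builds on [W]. We replace their compactness step by a derivative estimate.

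**Theorem 3** ([He, Theorem 1.6]). *If*
$$\int_0^T\!\!\int_M\frac{|\mathrm{Rm}|^{n/2+1}}{\log(1+|\mathrm{Rm}|)}\,d\mu\,dt<\infty,$$
*then the flow extends past $T$.*

We use two results that also underlie the earlier proofs.

* (Shi [Sh].) If $|\mathrm{Rm}|\le Q$ on $M\times[t-1/Q,t]$, then $|\nabla^j\mathrm{Rm}|\le C(n,j)\,Q^{1+j/2}$ at time $t$.
* (Perelman [P, §4].) There is $\kappa>0$, depending on the flow, such that for all $t<T$, every $g(t)$-ball of radius $r<\sqrt T$ on which $|\mathrm{Rm}|\le r^{-2}$ has volume at least $\kappa r^n$.

*Proof.* Suppose that $|\mathrm{Rm}|$ is unbounded. For large $k$, let $t_k$ be the first time at which $|\mathrm{Rm}|$ reaches $Q=2^k$, say at the point $x_k$. Since $t_k\to T$, we may assume $t_k\ge2/Q$. Shi's estimates and the evolution equation of $\mathrm{Rm}$ give $C'=C'(n)$ with
$$\big|\nabla|\mathrm{Rm}|^2\big|\le C'Q^{5/2},\qquad\big|\partial_t|\mathrm{Rm}|^2\big|\le C'Q^3\qquad\text{on }M\times[t_k-1/Q,t_k].$$
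Fix $c\in(0,1)$ with $2C'c<3/4$. Then $2^{k-1}<|\mathrm{Rm}|\le2^k$ on
$$D_k=\{(x,t):\ t_k-c/Q\le t\le t_k,\ \ d_{g(t)}(x,x_k)<cQ^{-1/2}\}.$$
In particular, the sets $D_k$ are disjoint. By Perelman's theorem, $D_k$ has space-time volume at least $\kappa c^{n+1}Q^{-n/2-1}$. It therefore contributes at least
$$\frac{\kappa\,c^{n+1}\,2^{-n/2-1}}{\log(1+2^k)}$$
to the integral. The sum over $k$ diverges, a contradiction. So $|\mathrm{Rm}|$ is bounded and the flow extends. ∎

## References

[CLN] B. Chow, P. Lu and L. Ni, *Hamilton's Ricci Flow*, Graduate Studies in Mathematics 77, Amer. Math. Soc., 2006.

[CT] X. Cao and H. Tran, *Mean value inequalities and conditions to extend Ricci flow*, arXiv:1303.4492.

[DSS] A. Deruelle, F. Schulze and M. Simon, *On the regularity of Ricci flows coming out of metric spaces*, J. Eur. Math. Soc. 24 (2022), 2233–2277.

[Ha] R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

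[He] F. He, *Remarks on the extension of the Ricci flow*, J. Geom. Anal. 24 (2014); arXiv:1206.0524. Theorem numbers refer to the arXiv version.

[KMW] B. Kotschwar, O. Munteanu and J. Wang, *A local curvature estimate for the Ricci flow*, J. Funct. Anal. 271 (2016); arXiv:1512.04501.

[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[Se] N. Šešum, *Curvature tensor under the Ricci flow*, Amer. J. Math. 127 (2005), 1315–1324.

[Sh] W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989), 223–301.

[Si] M. Simon, *Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature*, Comm. Anal. Geom. 10 (2002), 1033–1074, with corrections on the author's homepage.

[W] B. Wang, *On the conditions to extend Ricci flow (II)*, Int. Math. Res. Not. (2012); arXiv:1107.5107.
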